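\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dK}{\partial\mathcal{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\oN}{\overline{N}}
\newcommand{\sw}{\mathfrak{sw}}
\newcommand{\dt}{\mathrm{det}}

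\title[Minimal rational representations of Poincar\'e series]{Minimal rational representations of Poincar\'e series of plumbed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'aszl\'o and Szil\'agyi wrote the equivariant parts of the reduced topological Poincar\'e series of a negative definite plumbed rational homology sphere as rational functions, using the holes of modules over an affine monoid. We extend their representation to any set of at least two variables and find the least common denominator of the equivariant parts. In the node variables we determine the optimal denominator of each part separately. We deduce a formula for the Seiberg--Witten invariants in which the holes are weighted by explicit polynomials. Finally, for graphs with at least two nodes, we show that the monoid determines the minimal graph up to one explicit move.
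\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Fix a connected negative definite plumbing graph $\Gamma$ whose plumbed 3-manifold $M$ is a rational homology sphere. Thus $\Gamma$ is a tree of spheres. A vertex $v\in\cV$ has Euler number $b_v$ and valency $\delta_v$. The nodes ($\delta_v\geq3$) and the ends ($\delta_v=1$) form the sets $\cN$ and $\cE$. The lattice $L$ of the plumbing has basis $\{E_v\}_{v\in\cV}$, its dual $L'$ has basis $\{E_v^*\}_{v\in\cV}$ with $(E_v^*,E_w)=-\delta_{vw}$, and $H:=L'/L\simeq H_1(M,\Z)$. For $x=\sum x_vE_v$ and $\cI\subseteq\cV$ we put $\bt_\cI^x=\prod_{v\in\cI}t_v^{x_v}$, and we omit the index if $\cI=\cV$.

The topological Poincar\'e series is the expansion at the origin
$$
Z(\bt)=\sum_{l'\in L'}p_{l'}\bt^{l'}=\prod_{v\in\cV}\big(1-\bt^{E_v^*}\big)^{\delta_v-2}.
$$
We study its reduced equivariant parts $Z_h(\bt_\cI):=\sum_{[l']=h}p_{l'}\bt_\cI^{l'}$, where $h\in H$.

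\subsection{} By N\'emethi \cite{NJEMS}, the periodic constant of $Z_h(\bt)$ is the normalized Seiberg--Witten invariant $\sw_h^{norm}(M)$. L\'aszl\'o and N\'emethi \cite{LN} showed that the node variables suffice for this, and they treated graphs with two nodes by means of an affine monoid. For any number of nodes, L\'aszl\'o and Szil\'agyi \cite{LSz} constructed a monoid $\cM_0$ and a module over it for each $h$. Their main theorem \cite[Section 5]{LSz} expresses $Z_h(\bt_\cN)$ through the holes of this module. The denominators are products of binomials $1-\bt_\cN^{\fv_n}$, where the vectors $\fv_n\in\cM_0$ must be chosen sufficiently long. The resulting formula for $\sw_h^{norm}(M)$ requires divisions in one and two variables for each term.

Later articles concentrated on the periodic constant. They give a multivariable division algorithm \cite{LSzdiv}, surgery formulas for arbitrary $\cI$ \cite{LNNsurg}, and a duality with a lattice point formula \cite{LNNdual}. The monoids of rank one are studied in \cite{LNflat,BLN}. To our knowledge, the actual denominator of $Z_h(\bt_\cN)$ has not been determined.

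\subsection{} Let $|\cI|\geq2$, let $\cK$ be the smallest subtree containing $\cI$, and let $\dK$ be its set of leaves. For $n\in\dK$ we define a canonical vector $\fu_n(h)$ in the direction of the projection of $E_n^*$. Theorem \ref{thm:main} contains the following statements.
\begin{enumerate}[(i)]
\item For every $\cI$ and $h$, the series $Z_h(\bt_\cI)$ has a representation in terms of holes with denominator $\prod_{n\in\dK}(1-\bt_\cI^{\fu_n(h)})$.
\item For $h=0$ and every $\cI$ the fraction is in lowest terms. Its denominator is the least common denominator of all the $Z_h(\bt_\cI)$, and $\fu_n(0)$ is given by a greatest common divisor of graph determinants.
\item Suppose that $\cI$ contains all nodes lying on $\cK$, as it does for $\cI=\cN$. Then for every $h$ the number of binomials is minimal, and in any denominator with that many binomials the exponents are multiples of the $\fu_n(h)$. We also identify the irreducible factors which survive in lowest terms.
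\end{enumerate}
The vectors $\fu_n(h)$ need not lie in $\cM_0$, and the ratio of the shortest vectors allowed in \cite{LSz} to them is unbounded. Examples show that (ii) does not extend to all $h$ and that (iii) does not extend to all $\cI$. For $h\neq0$ the surviving factors are given by a finite Fourier transform, not by a closed formula.

\subsection{} Selmer's formula \cite{Sel} computes the genus of a numerical semigroup by summing a linear function over an Ap\'ery set. Theorem \ref{thm:sw} is an analogue for $\sw_h^{norm}(M)$. It replaces the divisions of \cite{LSz} by evaluations of explicit polynomials. The proof starts from the known formulas for the torsion and the Casson--Walker invariant. The new point is that a fixed combination of $2|\cN|-1$ constant terms of $Z_h(\bt_\cN)$ produces both invariants at once. The case of one node goes back to N\'emethi and Nicolaescu \cite{NN2}.

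In \cite{LSz} the monoid $\cM_0$ is compared with the semigroup of a plane branch, which is a complete topological invariant. Theorem \ref{thm:rec} shows how far this analogy holds. For minimal graphs with at least two nodes, $\cM_0$ and $Z_0(\bt_\cN)$ determine each other, and they determine $\Gamma$ exactly up to exchanges of pairs of legs of type $(\alpha,\omega),(\alpha,\alpha-\omega)$.

\subsection{} Section \ref{s:br} collects the facts about branches of $\Gamma$ that we need. In Section \ref{s:ps} we factor the coefficients of the series into local terms. Section \ref{s:main} proves the main theorem and gives the examples. Section \ref{s:sw} deals with the Seiberg--Witten invariants, and Section \ref{s:rec} with the reconstruction of the graph.

\section{Branches of plumbing graphs}\label{s:br}

\subsection{Arithmetics of the branches}
We write $[v,w]$ for the path joining $v$ and $w$, and $\dt_G$ for the determinant of the negative of the intersection matrix of a subgraph $G$. By \cite[\S20]{EN},
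\begin{equation}\label{eq:g}
g_{vw}:=-(E_v^*,E_w^*)=\dt_{\Gamma\setminus[v,w]}/|H|>0.
\end{equation}
This number is also the $E_w$-coefficient of $E_v^*$. A connected subgraph $G$ has its own lattices $L(G)\subset L'(G)\subset L\otimes\Q$, its group $H_G$ and its dual cycles $E_u^G$. Valencies $\delta_u$ always refer to $\Gamma$. If $e(G)$ edges leave $G$, then
\begin{equation}\label{eq:euler}
\sum_{u\in G}(\delta_u-2)=e(G)-2.
\end{equation}
Comparing the intersection numbers of both sides with all $E_v$ gives
\begin{equation}\label{eq:dual}
E_u^*=E_u^G+\sum_{v\notin G}(E_u^G,E_v)\,E_v^*\qquad(u\in G).
\end{equation}
Here $(E_u^G,E_v)$ is positive if $v$ is adjacent to $G$, and zero otherwise.

A \emph{branch at $v$} is a connected component $B$ of $\Gamma\setminus v$. Let $w\in B$ be the neighbour of $v$, and define $m_u>0$ by $E_w^B=\sum_{u\in B}m_uE_u$. By symmetry $m_u$ is the $E_w$-coefficient of $E_u^B$, so
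\begin{equation}\label{eq:branch}
E_u^*=E_u^B+m_uE_v^*\qquad(u\in B).
\end{equation}

A \emph{weight} is a nonzero linear form $\eta(x)=\sum_v\sigma_vx_v$ with all $\sigma_v\geq0$. Its support is $\{v\,|\,\sigma_v>0\}$. We set $y_u=y_u(\eta):=\eta(E_u^*)>0$, and we denote the weight $x\mapsto x_v$ by $\eta_v$. The next lemma is a variant of the identities in \cite[Section 4]{BN}.

\begin{lemma}\label{lem:det}
Let $B$ be a branch at $v$, and put $Y_B(\eta):=\dt_B^{-1}\,y_v\prod_{u\in B}y_u^{\delta_u-2}$.
\begin{enumerate}[(a)]
\item $\prod_{u\in B}m_u^{\delta_u-2}=\dt_B$.
\item If the support of $\eta$ avoids $B$, then $y_u=m_uy_v$ for all $u\in B$, and $Y_B(\eta)=1$.
\item If the support of $\eta$ lies in $\{n,n'\}$, where $n\neq n'$, then
$|H|^{-1}\prod_{u\in\cV}y_u^{\delta_u-2}=g_{nn'}/(y_ny_{n'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B_1,\dots,B_{\delta_w-1}$ be the components of $B\setminus w$, and let $m_u^{(j)}$ be the numbers attached to the branch $B_j$ at $w$. Applying (\ref{eq:branch}) inside the graph $B$ gives $m_u=m_u^{(j)}m_w$ for $u\in B_j$. By induction and (\ref{eq:euler}), the product equals $m_w^{\delta_w-2}\prod_j(\dt_{B_j}/m_w)=\dt_{B\setminus w}/m_w$. This is $\dt_B$ by Cramer's rule.

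(b) follows from (\ref{eq:branch}), (\ref{eq:euler}) and (a).

(c) Each component $B$ of $\Gamma\setminus[n,n']$ is a branch at some $v\in[n,n']$, and by (b) it contributes $\dt_B/y_v$. The total exponent of $y_v$ is then $-1$ for $v=n,n'$, and $0$ for the other vertices of the path. Now use (\ref{eq:g}).
\end{proof}

\subsection{Characters}
The following observation underlies the torsion computations of \cite{NN1,BN}. We write $u'\sim u$ for adjacent vertices.

\begin{lemma}\label{lem:char}
Let $G$ be a connected subgraph. Let $\theta_u\in\CC^*$ be given on $G$ and its neighbours, with $\theta_u^{b_u}\prod_{u'\sim u}\theta_{u'}=1$ for all $u\in G$. Assume that $\theta$ is not identically $1$ on $G$. Then every component $C$ of $\{u\in G\,|\,\theta_u=1\}$ contains a vertex $v_C$ with at least two neighbours outside $C$. Consequently, for any positive numbers $y_u$, the function $\prod_{u\in G}(1-\theta_ue^{-sy_u})^{\delta_u-2}$ has order $\sum_C(e(C)-2)\geq0$ at $s=0$.
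\end{lemma}

\begin{proof}
Some $v_C\in C$ has a neighbour with $\theta\neq1$, and the relation at $v_C$ forces a second one. The order is computed by (\ref{eq:euler}).
\end{proof}

For a weight $\eta$, a character $\chi$ of $H$ and $s>0$, put
\begin{equation}\label{eq:fourier}
\begin{split}
f_\chi(\eta;s)&:=\prod_{v\in\cV}\big(1-\chi([E_v^*])e^{-sy_v}\big)^{\delta_v-2},\\
Z_h(\eta;s)&:=\sum_{[l']=h}p_{l'}e^{-s\eta(l')}=\frac1{|H|}\sum_\chi\chi(h)^{-1}f_\chi(\eta;s).
\end{split}
\end{equation}
Since $E_u=-b_uE_u^*-\sum_{u'\sim u}E_{u'}^*$, the lemma applies to $G=\Gamma$ and $\theta_u=\chi([E_u^*])$. Hence $f_\chi$ is regular at $s=0$ for $\chi\neq1$.

\section{Topological Poincar\'e series}\label{s:ps}

\subsection{The polynomials of a branch}
Let $B$ be a branch at $v$, with $w$ and $m_u$ as above, and let $\beta\in H_B$. Expand $\prod_{u\in B}(1-\bt^{E_u^B})^{\delta_u-2}$ and keep the monomials whose exponents have class $\beta$. Set $t_w=z$ and all other variables equal to $1$, and multiply by $1-z$. The result is
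$$
\Delta_{B,\beta}(z)=\frac{1-z}{\dt_B}\sum_{\chi}\chi(\beta)^{-1}\prod_{u\in B}\big(1-\chi([E_u^B])z^{m_u}\big)^{\delta_u-2},
$$
where $\chi$ runs over the characters of $H_B$. These series are the equivariant parts of an Alexander polynomial, and the next lemma is a standard property of such polynomials. We include a proof.

\begin{lemma}\label{lem:Delta}
$\Delta_{B,\beta}$ is a finite sum of nonnegative rational powers of $z$ with integer coefficients, and $\Delta_{B,\beta}(1)=1$. Its constant term is $1$ if $\beta=0$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The series is a rational function of $z^{1/\dt_B}$, regular at the origin. Put $z=e^{-s}$, and fix $s_0\in\CC$ and $\chi$. The numbers $\theta_u=\chi([E_u^B])e^{-s_0m_u}$ for $u\in B$, together with $\theta_v=e^{-s_0}$, satisfy the relations of Lemma \ref{lem:char} for $G=B$. So the product belonging to $\chi$ is regular at $s_0$ unless $\theta=1$ on $B$. In that case the pole is simple, and the relation at $w$ gives $\theta_v=1$, so the factor $1-z$ removes the pole. This proves finiteness. At $s_0=0$ only $\chi=1$ contributes, and its contribution is $1$ by Lemma \ref{lem:det}(a). The last claim holds because all $m_u$ are positive.
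\end{proof}

\subsection{The coefficients of the reduced series}\label{ss:coef}
Fix $h\in H$ and $\cI\subseteq\cV$ with $|\cI|\geq2$. Let $\cK$ be the smallest subtree containing $\cI$, let $d_v$ be the valency of $v$ in $\cK$, and put $\dK=\{v\,|\,d_v=1\}\subseteq\cI$. Every component of $\Gamma\setminus\cK$ is a branch at a vertex $v\in\cK$. We denote by $\mathcal{B}_v$ the set of the $\delta_v-d_v$ components attached to $v$.

Let $\pi_\cI$ be the projection of $L\otimes\Q$ onto the coordinates in $\cI$, and put $\pi=\pi_\cK$. The matrix $(g_{vw})$ is positive definite, so $\{\pi_\cI(E_v^*)\}_{v\in\cI}$ is a basis of $\Q^\cI$, and likewise for $\cK$. Define linear forms $\oN_v$ on $\Q^\cK$ by $x=\sum_{v\in\cK}\oN_v(x)\pi(E_v^*)$. By (\ref{eq:branch}),
\begin{equation}\label{eq:Nbar}
\oN_v(x)=-\Big(b_v+\sum_{w\sim v,\ w\notin\cK}m_w\Big)x_v-\sum_{v'\sim v,\ v'\in\cK}x_{v'}.
\end{equation}

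The set $X_h:=\{\pi(l')\,|\,[l']=h\}$ is a coset of $\Z^\cK$. For $B\in\mathcal{B}_v$ we use, as in \cite{BN,LNNsurg}, the restriction $j_B:L'\to L'(B)$. It sends $E_u^*$ to $E_u^B$ for $u\in B$, and the other dual cycles to $0$. It fixes the cycles supported on $B$, maps $E_v$ to $-E_w^B$, and annihilates the remaining $E_u$. Hence, for $[l']=h$, the class $[j_Bl']\in H_B$ depends only on the coordinate $x_v$ of $x=\pi(l')$. We may therefore define
$$
\Delta_v(x_v;z):=\prod_{B\in\mathcal{B}_v}\Delta_{B,[j_Bl']}(z),\qquad
c_v(x):=\big[z^{\oN_v(x)}\big]\,(1-z)^{d_v-2}\Delta_v(x_v;z)
$$
for $x\in X_h$, where the bracket extracts a coefficient.

If $l'=\sum k_uE_u^*$, then $\oN_v(x)=k_v+\sum_{B\in\mathcal{B}_v}\sum_{u\in B}k_um_u$, and the inner sum is the $E_w$-coefficient of $j_Bl'$. So all exponents of $\Delta_v(x_v;z)$ lie in $\oN_v(x)+\Z$. Let $o_v$ be the least common multiple of the orders of the classes $[E_w^B]\in H_B$, $B\in\mathcal{B}_v$. Then $\Delta_v$ is $o_v$-periodic in $x_v$. Together with Lemma \ref{lem:Delta} this gives
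\begin{equation}\label{eq:c}
c_v(x)=0\ \text{ if }\oN_v(x)<0,\qquad
c_v(x)=\begin{cases}1&(v\in\dK)\\0&(v\notin\dK)\end{cases}\ \text{ if }\oN_v(x)\gg0.
\end{equation}
For $h=0$ the constant term of $\Delta_v(x_v;z)$ is $1$ if $o_v\mid x_v$, and $0$ otherwise. In particular, $o_v$ is then the least period.

\begin{prop}\label{prop:coef}
$\displaystyle Z_h(\bt_\cI)=\sum_{x\in X_h}\ \prod_{v\in\cK}c_v(x)\cdot\bt_\cI^x$.
\end{prop}

\begin{proof}
It suffices to treat $\cI=\cK$. Let $x=\pi(l_0')$ with $[l_0']=h$. If $\pi(l')=x$, then $l'-l_0'=\sum_Bj_B(l'-l_0')$, where $B$ runs over the components of $\Gamma\setminus\cK$. Thus $[l']=h$ if and only if $[j_Bl']=[j_Bl_0']$ for all $B$. By (\ref{eq:branch}), we have $\bt_\cK^{E_u^*}=z_v^{m_u}$ for $u\in B\in\mathcal{B}_v$, where the $z_v:=\bt_\cK^{E_v^*}$ are independent variables. So the coefficient we want is that of $\prod_vz_v^{\oN_v(x)}$ in
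$$
\prod_{v\in\cK}\Big((1-z_v)^{\delta_v-2}\prod_{B\in\mathcal{B}_v}\frac{\Delta_{B,[j_Bl_0']}(z_v)}{1-z_v}\Big),
$$
and this is $\prod_vc_v(x)$.
\end{proof}

\subsection{The node variables}\label{ss:nodes}
Let $\cI=\cN$. Then every $B\in\mathcal{B}_v$ is a leg. We index the legs at $v$ by their ends $u\in\cE_v$, and put $\alpha_u=\dt_B$, $\omega_u=\dt_{B\setminus w}$ and $\widetilde\omega_u=\dt_{B\setminus u}$. The group $H_B$ is cyclic with generator $[E_u^B]$, and we have $[E_w^B]=\omega_u[E_u^B]$ and $m_u=1/\alpha_u$. Hence $\Delta_{B,i[E_u^B]}=z^{\{i/\alpha_u\}}$, where braces denote the fractional part.

Choose $a\in L'$ of class $h$, define integers $a_u$ by $[j_Ba]=a_u[E_u^B]$, and write $x=\pi(a)+\ell$. Then
\begin{equation}\label{eq:phi}
\Delta_v(x_v;z)=z^{\phi_v(\ell_v)},\qquad\text{where}\quad\phi_v(k):=\sum_{u\in\cE_v}\Big\{\frac{a_u-\omega_uk}{\alpha_u}\Big\}.
\end{equation}
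The function $N_v(x):=\oN_v(x)-\phi_v(\ell_v)$ takes integer values. For $v\in\dK$, $c_v$ is the indicator function of $N_v\geq0$. For the other vertices, $c_v=(-1)^{N_v}\binom{d_v-2}{N_v}$. We set
$$
\cM_h:=\{x\in X_h\,|\,N_v(x)=0\text{ for }v\in\cK\setminus\cN,\ \ N_n(x)\geq0\text{ for }n\in\cN\},
$$
and embed this set in $\Q^\cN$ by $\pi_\cN$. It is the module $\cM_a$ of \cite{LSz}, translated by $\pi_\cN(a)$. In this case Proposition \ref{prop:coef} is the decomposition of \cite[Section 3.4]{LSz}, which extends a computation of Neumann \cite{Neu}.

\section{Minimal rational representation of $Z_h(\bt_\cI)$}\label{s:main}

\subsection{Periods and holes}
We return to the setting of Section \ref{ss:coef}. For $n\in\dK$ let $\fw_n=\sum_m\fw_{n,m}E_m$ be the primitive vector of $\Z^\cK$ on the ray of $\pi(E_n^*)$. Let $q_n$ be the least positive integer such that $q_n\fw_{n,m}$ is a period of $\Delta_m$ for every $m\in\cK\setminus n$. We define
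$$
\fu_n=\fu_n(h):=q_n\fw_n.
$$
By construction,
\begin{equation}\label{eq:inv}
\oN_m(x+\fu_n)=\oN_m(x)\quad\text{and}\quad c_m(x+\fu_n)=c_m(x)\qquad(m\neq n).
\end{equation}
The vector $\fu_n(0)$ is a multiple of every $\fu_n(h)$. For $u\in B\in\mathcal{B}_v$ we have $g_{nu}=m_ug_{nv}$, and $o_v$ divides an integer $k$ exactly when all these $km_u$ are integers. So (\ref{eq:g}) yields
\begin{equation}\label{eq:gcd}
\fu_n(0)=\frac{|H|}{\gcd_u\dt_{\Gamma\setminus[n,u]}}\cdot\pi(E_n^*),
\end{equation}
where $u$ runs over the vertices of $\Gamma$ which lie in no branch of $\mathcal{B}_n$.

For $n\in\dK$, put $\gamma_n(x)=1-c_n(x)$ if $\oN_n(x)\geq0$, and $\gamma_n(x)=0$ otherwise. When $\cI=\cN$, this is the indicator function of the condition $N_n<0\leq\oN_n$, which defines the holes in \cite{LSz}. For $\cJ\subseteq\dK$ we set
$$
\varepsilon_\cJ(x):=\prod_{v\in\cK\setminus\dK}c_v(x)\prod_{n\in\cJ}\gamma_n(x).
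$$

\subsection{Frequencies}
A periodic sequence in a complex vector space can be written uniquely as $j\mapsto\sum_\zeta\zeta^jF_\zeta$, where $\zeta$ runs over finitely many roots of unity and $F_\zeta\neq0$. We call these $\zeta$ its \emph{frequencies}. A linear recurrence with constant coefficients holds for the sequence exactly when its characteristic polynomial vanishes at all frequencies.

For $n\in\dK$ put $R_n:=\prod_{v\in\cK\setminus n}c_v$. Let $\Sigma_n$ be the set of all frequencies of the sequences $j\mapsto R_n(x+j\fw_n)$, $x\in X_h$. For $m\neq n$ let $\Sigma_{n,m}$ be the set of all frequencies of the sequences $j\mapsto\Delta_m(x_m+j\fw_{n,m};z)$. The next lemma is the key to minimality. It says that the factors of $R_n$ cannot cancel each other's frequencies.

\begin{lemma}\label{lem:freq}
We have
$$
1\in\bigcup_{m\neq n}\Sigma_{n,m}\ \subseteq\ \Sigma_n\ \subseteq\ \Big\{\prod_{m\neq n}\zeta_m\ \Big|\ \zeta_m\in\Sigma_{n,m}\Big\}.
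$$
In particular, $\Sigma_n$ generates the group $\mu_{q_n}$ of $q_n$-th roots of unity.
\end{lemma}

\begin{proof}
The first assertion follows from $\Delta_m(x_m;1)=1$. For $m\neq n$ the form $\oN_m$ is constant along $x+\Z\fw_n$. Hence the frequencies of $j\mapsto c_m(x+j\fw_n)$ lie in $\Sigma_{n,m}$, which gives the last inclusion.

For the middle inclusion fix $m\neq n$, and write $\prod_{\zeta\in\Sigma_n}(T-\zeta)=\sum_j\lambda_jT^j$. For $U\subseteq\cK\setminus n$ consider the identity
$$
\sum_j\lambda_j\prod_{v\in U}c_v(x+j\fw_n)=0\qquad\text{for all }x\in X_h.\eqno(*_U)
$$
It holds for $U=\cK\setminus n$. Suppose that it holds for some $U\supsetneq\{m\}$, and choose $v\in U$ at maximal distance from $m$. We show that it holds for $U\setminus v$.

If $v\in\dK$, replace $x$ by $x+i\fu_v$ with $i\gg0$. By (\ref{eq:c}) and (\ref{eq:inv}), the factors $c_v$ become $1$ and the other factors do not change.

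If $v\notin\dK$, then $v$ has a neighbour $v'\in\cK$ farther from $m$. Then $v'\notin U$, and $v$ is the only neighbour of $v'$ in $U$. By (\ref{eq:Nbar}), replacing $x$ by $x-iE_{v'}$ adds $i$ to $\oN_v(x)$, and it changes neither $x_v$ nor the factors indexed by $U\setminus v$. Put $r=d_v-2$, multiply the resulting identity by $(\oN_v(x)+i)^r$, and sum over $i\in\Z$. In the $j$-th term the factor $c_v$ is replaced by
$$
\Big(z\frac{d}{dz}\Big)^r\Big[(1-z)^r\Delta_v(x_v+j\fw_{n,v};z)\Big]_{z=1}=(-1)^rr!.
$$
This number is nonzero and independent of $j$, so $(*_{U\setminus v})$ follows.

We arrive at $(*_{\{m\}})$. Varying the coordinate of a neighbour of $m$ in $\cK$, we see that every coefficient of $\sum_j\lambda_j\Delta_m(x_m+j\fw_{n,m};z)$ vanishes. Hence $\Sigma_{n,m}\subseteq\Sigma_n$.

Finally, $q\fw_{n,m}$ is a period of $\Delta_m$ if and only if $\Sigma_{n,m}\subseteq\mu_q$. This gives the last statement.
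\end{proof}

\subsection{The representation}
Let $D$ be a nonzero Laurent polynomial with complex coefficients and rational exponents. We call $D$ a \emph{denominator} of a series if their product has finite support. The \emph{reduced denominator} is a denominator which divides all others. It is unique up to a unit.

Suppose that a series is supported on a coset of a lattice $\Lambda$. Splitting $D$ along the cosets of $\Lambda$ shows that the reduced denominator can be computed in the factorial ring $\CC[\Lambda]$. So it does not matter which such lattice we use.

\begin{thm}\label{thm:main}
Let $h\in H$ and $\cI\subseteq\cV$ with $|\cI|\geq2$.
\begin{enumerate}[(a)]
\item For $n\in\dK$ let $\fv_n$ be any positive integral multiple of $\fu_n(h)$, for instance $\fu_n(h)$ itself. Put $\Box_\cJ=\{x\in X_h\,|\,0\leq\oN_n(x)<\oN_n(\fv_n)\text{ for all }n\in\dK\setminus\cJ\}$. Then
\begin{align}
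Z_h(\bt_\cI)&=\sum_{\cJ\subseteq\dK}(-1)^{|\cJ|}\,\frac{\sum_{x\in\Box_\cJ}\varepsilon_\cJ(x)\,\bt_\cI^x}{\prod_{n\in\dK\setminus\cJ}(1-\bt_\cI^{\fv_n})}\label{eq:holes}\\
&=\frac{\sum_{x\in X_h}\varepsilon_\emptyset(x)\prod_{n\in\dK}\big(c_n(x)-c_n(x-\fv_n)\big)\,\bt_\cI^x}{\prod_{n\in\dK}(1-\bt_\cI^{\fv_n})},\label{eq:single}
\end{align}
and all numerators have finitely many nonzero terms.

\item The reduced denominator of $Z_0(\bt_\cI)$ is $\prod_{n\in\dK}(1-\bt_\cI^{\fu_n(0)})$, with $\fu_n(0)$ as in (\ref{eq:gcd}). It is the least common denominator of the series $Z_h(\bt_\cI)$, $h\in H$.

\item Assume that $\cK\cap\cN\subseteq\cI$. Then the reduced denominator of $Z_h(\bt_\cI)$ is
$$
\prod_{n\in\dK}\ \prod_{\zeta\in\Sigma_n}(1-\zeta\,\bt_\cI^{\fw_n}).
$$

\item Assume that $\cK\cap\cN\subseteq\cI$, and let $\prod_{i=1}^k(1-\bt_\cI^{\mathfrak{b}_i})$ be a denominator of $Z_h(\bt_\cI)$, where $\mathfrak{b}_i\in\Q^\cI$. Then $k\geq|\dK|$. If equality holds, then the $\mathfrak{b}_i$ are integral multiples of the vectors $\pi_\cI(\fu_n(h))$, one for each $n\in\dK$.
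\end{enumerate}
\end{thm}

\begin{proof}
(a) In Proposition \ref{prop:coef} write each $c_n$, $n\in\dK$, as the indicator function of $\oN_n\geq0$ minus $\gamma_n$, and expand the product. The term belonging to $\cJ$ is $(-1)^{|\cJ|}\sum\varepsilon_\cJ(x)\bt_\cI^x$, summed over the $x$ with $\oN_n(x)\geq0$ for all $n\in\dK\setminus\cJ$. Each such $x$ is uniquely the sum of a point of $\Box_\cJ$ and a nonnegative integral combination of the $\fv_n$, $n\in\dK\setminus\cJ$. By (\ref{eq:inv}), $\varepsilon_\cJ$ is invariant under these vectors. This gives (\ref{eq:holes}).

Also by (\ref{eq:inv}), multiplication by $1-\bt_\cI^{\fv_n}$ replaces the factor $c_n(x)$ by $c_n(x)-c_n(x-\fv_n)$ and leaves the others unchanged. This gives (\ref{eq:single}). By (\ref{eq:c}), all $\oN_v$ are bounded on the set of nonzero terms of each numerator, so these sets are finite.

(b) Put $z_i=\bt_\cI^{E_i^*}$ for $i\in\cI$. Let $v\in\cK\setminus\cI$. The component of $\Gamma\setminus\cI$ containing $v$ is adjacent to at least two vertices of $\cI$. By (\ref{eq:dual}), $\bt_\cI^{E_v^*}$ is therefore a monomial in the $z_i$ with nonnegative exponents, at least two of which are positive. So, for a suitable integer $P$, $Z_0(\bt_\cI)$ is a power series in the variables $z_i^{1/P}$, and
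$$
A:=Z_0(\bt_\cI)\prod_{n\in\dK}(1-\bt_\cI^{\fu_n})
$$
is a polynomial in them.

Fix $n\in\dK$ and set $z_i=0$ for all $i\neq n$. In Proposition \ref{prop:coef} only the terms with $\oN_v(x)=0$ for all $v\neq n$ survive. For them $x$ is a multiple of $\fw_n$, and $c_v(x)$ is the constant term of $\Delta_v(x_v;z)$ for $v\neq n$. This is $1$ if $o_v\mid x_v$, and $0$ otherwise. Hence $A$ specializes to
$$
(1-T)\sum_{j\geq0}c_n(j\fu_n)\,T^j,\qquad T=\bt_\cI^{\fu_n}.
$$
By (\ref{eq:c}) this is a polynomial in $T$ with value $1$ at $T=1$, so it is coprime to $1-T$. Since $1-T$ involves only the variable $z_n^{1/P}$, the polynomial $A$ is coprime to $1-T$ as well. This proves the first statement. The second follows from (a).

(c) A vertex $v\in\cK\setminus\cI$ now has $d_v=\delta_v=2$, so $c_v$ is the indicator function of $\oN_v=0$. These equations define a subspace which contains the support of $Z_h(\bt_\cK)$ and all the $\fw_n$. The projection $\pi_\cI$ maps this subspace isomorphically onto $\Q^\cI$. So we may assume that $\cI=\cK$.

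The denominator $\prod_n(1-\bt_\cK^{\fu_n})$ is the product of the distinct prime elements $1-\zeta\bt_\cK^{\fw_n}$ of $\CC[\Z^\cK]$, where $n\in\dK$ and $\zeta\in\mu_{q_n}$. We must decide which of them can be omitted. Fix $n$ and a subset $\Sigma\subseteq\mu_{q_n}$, and put
$$
D(T)=\prod_{\zeta\in\Sigma}(1-\zeta T)=\sum_j\lambda_jT^j,\quad
W=D(\bt_\cK^{\fw_n})Z_h(\bt_\cK),\quad
W'=W\prod_{m\in\dK\setminus n}(1-\bt_\cK^{\fu_m}).
$$
If $W'$ has finite support, then $\oN_n$ is bounded on the support of $W$, because $\oN_n(\fu_m)=0$ for $m\neq n$. The converse also holds, since the forms $\oN_v$ with $v\neq n$ are bounded on the support of $W'$, as in (a).

For $\oN_n(x)\gg0$ the coefficient of $\bt_\cK^x$ in $W$ equals $\sum_j\lambda_jR_n(x-j\fw_n)$. This expression is invariant under $\fu_n$. So $\oN_n$ is bounded on the support of $W$ if and only if the expression vanishes identically, that is, if and only if $\Sigma\supseteq\Sigma_n$. This proves (c).

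(d) Again let $\cI=\cK$. The given product is divisible by the reduced denominator, and $1\in\Sigma_n$ for all $n$. Binomials with non-proportional exponents are coprime. Hence each line $\Q\fw_n$ contains some $\mathfrak{b}_i$, and $k\geq|\dK|$.

If $k=|\dK|$, each line contains exactly one exponent, say $r\fw_n$ with $r\in\Q$. Then $\prod_{\zeta\in\Sigma_n}(1-\zeta T)$ divides $1-T^r$. The factor $1-T$ forces $r\in\Z$, and then $\zeta^r=1$ for all $\zeta\in\Sigma_n$. By Lemma \ref{lem:freq}, $q_n$ divides $r$.
\end{proof}

\begin{remark}\label{rk:comp}
Let $\cI=\cN$.
\begin{enumerate}[(a)]
\item In \cite[Section 4.1]{LSz} the vectors $\fv_n\in\cM_0$ satisfy two conditions. Translation by $\fv_n$ must preserve $N_m$ for $m\neq n$, and it must move every point of the normalization past the holes belonging to $n$. For such vectors (\ref{eq:holes}) is the graded formula of \cite[Section 5]{LSz}. The first condition says that $\fv_n$ is a multiple of $\fu_n(h)$, and by (d) it is necessary. By (a), the second condition and membership in $\cM_0$ can both be dropped.

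\item Suppose that $H=0$ and that $n\in\dK$ has two legs, of determinants $p$ and $q$. The specialization used in the proof of (b) shows that $c_n(j\fu_n)=1$ exactly for $j$ in the semigroup $\langle p,q\rangle$. So the second condition forces $\fv_n$ to be at least $(p-1)(q-1)$ times as long as $\fu_n$.

\item If $\oN_n(\fv_n)\geq|\cE_n|$ for all $n\in\dK$, then $N_n(x)\geq N_n(x-\fv_n)$. The numerator of (\ref{eq:single}) is then the sum of $\varepsilon_\emptyset(x)\bt_\cN^x$ over the Ap\'ery set $\{x\in\cM_h\,|\,x-\fv_n\notin\cM_h\text{ for all }n\in\dK\}$. This form needs no inclusion--exclusion, and none of its terms cancel.
\end{enumerate}
\end{remark}

\subsection{Example: dependence on $h$}
Let $\cK$ be the path $n,m,v,m'$ with Euler numbers $-3,-3,-2,-3$. Attach legs with invariants $(\alpha,\omega)=(2,1),(3,1)$ to $n$, legs $(8,1),(8,7)$ to $m$, and legs $(2,1),(6,1),(6,5)$ to $m'$. Let $u$ and $u'$ be the ends of the last two legs, and take $\cI=\cN$. The matrix of the forms (\ref{eq:Nbar}) has diagonal $(13/6,2,2,3/2)$. So $\Gamma$ is negative definite, and $\fw_n=(5,4,3,2)$.

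Put $T=t_n^5t_m^4t_{m'}^2$. The part of the reduced denominator belonging to $n$ is as follows:
$$
\begin{array}{c|c|c}
h&\fu_n(h)&\prod_{\zeta\in\Sigma_n}(1-\zeta T)\\ \hline
0&6\fw_n&1-T^6\\
5[E_u^*]&2\fw_n&1-T^2\\
{[E_u^*-E_{u'}^*]}&6\fw_n&(1+T)(1-T^3)
\end{array}
$$
Indeed, in all three cases $\phi_m(k)$ is $0$ if $8\mid k$, and $1$ otherwise. So $\Sigma_{n,m}=\mu_2$. The first row is Theorem \ref{thm:main}(b). In the second row $\phi_{m'}(k)=\{k/2\}+5/6$, so $\Sigma_{n,m'}=\{1\}$.

In the third row $\pi(a)=0$, and $\phi_{m'}(k)-\{k/2\}$ is $0$ if $k\equiv1\pmod6$, and $1$ otherwise. So $\Sigma_{n,m'}=\mu_3$, just as for $h=0$. However, $c_v(x)\neq0$ forces $x_m\equiv x_{m'}\pmod2$. If both are even, then $c_{m'}$ is constant along $x+\Z\fw_n$. If both are odd, then $c_m$ is constant along it. Hence $\Sigma_n=\mu_2\cup\mu_3$.

Thus part (b) fails for $h\neq0$, even with the vectors $\fu_n(h)$. Moreover, both bounds in Lemma \ref{lem:freq} are attained, and the sets $\Sigma_{n,m}$ do not determine $\Sigma_n$.

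\subsection{Example: the assumption on $\cI$}
Let $\Gamma$ be star-shaped with centre $m$ and $b_m=-3$. Two of its legs are single vertices $n,n'$ with Euler numbers $-4,-2$. Four further legs have invariants $(4,1),(4,3),(4,1),(4,3)$ and ends $u_1,\dots,u_4$. The orbifold Euler number is $-1/4$.

Take $\cI=\{n,n'\}$ and $h=[a]$, where $a=3E_n^*+E_{n'}^*+2(E_{u_1}^*+E_{u_2}^*+E_{u_3}^*)$. Formula (\ref{eq:phi}) applies at $m$, and $\phi_m$ takes the values $\frac32,\frac32,\frac12,\frac52$ at $0,1,2,3$. In the coordinates $(x_n,x_m,x_{n'})$ we get $\fw_n=(1,2,1)$ and $\fu_n(h)=2\fw_n$.

Let $\iota$ be the permutation of $\Z$ which interchanges $4i+2$ and $4i+3$ for all $i$. The point $\pi(a)+\ell$ has coefficient $1$ if
$$
\iota(\ell_m)=\ell_n+\ell_{n'},\qquad\ell_m\leq4\ell_n+3,\qquad\ell_m\leq2\ell_{n'}+1,
$$
and coefficient $0$ otherwise. Both inequalities are unchanged when $\ell_m$ is replaced by $\iota(\ell_m)$. So $\bt_\cI^{-a}Z_h(\bt_\cI)$ enumerates the lattice points with $\ell_n-1\leq\ell_{n'}\leq3\ell_n+3$. It therefore has the denominator $(1-t_nt_{n'})(1-t_nt_{n'}^3)$, although $\pi_\cI(\fu_n(h))=(2,2)$. Hence part (d) is false without its assumption.

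\section{Seiberg--Witten invariants via the holes of $\cM_h$}\label{s:sw}

\subsection{Notations and preliminary results}
In this section $\cI=\cN$ and $|\cN|\geq2$. Let $K\in L'$ be defined by $(K+E_v,E_v)=-2$ for all $v$, and let $r_h$ be the representative of $h$ with all coordinates in $[0,1)$. With the conventions of \cite{LSz},
$$
\sw_h^{norm}(M):=-\sw_{-h*\sigma_{can}}(M)-\frac{(K+2r_h)^2+|\cV|}8,
$$
where $\sigma_{can}$ is the canonical $spin^c$-structure. For $\chi\neq1$ put $\tau_\chi:=f_\chi(\eta_u;0)$, where $u$ is any vertex with $\chi([E_u^*])\neq1$. We use the known formula
\begin{equation}\label{eq:known}
-\sw_{-h*\sigma_{can}}(M)=\frac1{|H|}\sum_{\chi\neq1}\chi(h)^{-1}\tau_\chi+\frac1{24}\sum_{v\in\cV}\big(b_v+3+(\delta_v-2)g_{vv}\big).
\end{equation}
It combines Nicolaescu's theorem \cite{Nic}, the torsion formula of \cite[Theorem 5.7]{NN1}, and the plumbing formula for the Casson--Walker invariant. All three are stated in \cite[Sections 3.2 and 3.4]{BN}. The dual basis used there is the negative of ours, which accounts for the sign of $h$.

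In (\ref{eq:known}) the weight $\eta_u$ depends on $\chi$, so the first sum cannot simply be read off from one specialization of $Z_h$. The functional defined next removes this dependence.

\subsection{Polynomial and numerical data}
Let $\Gamma^{orb}$ be the tree with vertex set $\cN$ in which $nn'$ is an edge if $[n,n']$ contains no further node. The valency of $n$ in this tree is $d_n$. For an edge $nn'$ put
$$
\eta_{nn'}:=\eta_n+\eta_{n'},\qquad\rho_{nn'}:=\frac{g_{nn}(g_{nn'}+g_{n'n'})}{g_{nn}g_{n'n'}-g_{nn'}^2}.
$$
For a function $F$ on the set of weights we define
\begin{align*}
\Phi_{nn'}(F)&:=\rho_{nn'}F(\eta_n)+\rho_{n'n}F(\eta_{n'})+(1-\rho_{nn'}-\rho_{n'n})F(\eta_{nn'}),\\
\Phi(F)&:=\sum_{\text{edges }nn'}\Phi_{nn'}(F)-\sum_{n\in\cN}(d_n-1)F(\eta_n).
\end{align*}
The pattern `edges minus vertices' is borrowed from the polynomial part of \cite{LSzP}.

Let $S$ be a nonempty subtree of $\Gamma^{orb}$. We say that $F$ is \emph{centred on $S$ with value $\tau$} if two conditions hold. First, $F=\tau$ at the weights $\eta_n$ and $\eta_{nn'}$ of all vertices and edges of $S$. Second, for every other edge $nn'$, with $n$ nearer to $S$, the function $F$ is a constant multiple of $y_n/y_{n'}$ on $\{\eta_n,\eta_{n'},\eta_{nn'}\}$.

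\begin{lemma}\label{lem:Phi}
If $F$ is centred on $S$ with value $\tau$, then $\Phi(F)=\tau$.
\end{lemma}

\begin{proof}
The function $Q=y_n/y_{n'}$ takes the values
$$
Q(\eta_n)=\frac{g_{nn}}{g_{nn'}},\qquad Q(\eta_{n'})=\frac{g_{nn'}}{g_{n'n'}},\qquad Q(\eta_{nn'})=\frac{g_{nn}+g_{nn'}}{g_{nn'}+g_{n'n'}}.
$$
Hence $\rho_{nn'}(Q(\eta_n)-Q(\eta_{nn'}))=Q(\eta_n)$ and $\rho_{n'n}(Q(\eta_{n'})-Q(\eta_{nn'}))=-Q(\eta_{nn'})$. This gives $\Phi_{nn'}(Q)=Q(\eta_n)$. Root $\Gamma^{orb}$ at some $n_0\in S$. Then $\Phi_{nn'}(F)=F(\eta_n)$ for every edge, inside $S$ or not, where $n$ is the endpoint nearer to $n_0$. The root is the nearer endpoint of $d_{n_0}$ edges, and every other node $n$ of $d_n-1$ edges. So $\Phi(F)=F(\eta_{n_0})=\tau$.
\end{proof}

Put $\kappa=\frac12\sum_v(\delta_v-2)E_v^*$, and let $F_h(\eta)$ be the constant term of the Laurent expansion of $e^{s\eta(\kappa)}Z_h(\eta;s)$ at $s=0$. Fix vectors $\fv_n$ as in Theorem \ref{thm:main}(a). If $\dK\setminus\cJ=\{n_1,\dots,n_r\}$, we define
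$$
\Psi_\cJ(x):=\Phi\Big(\eta\mapsto(-1)^r\sum_{k_0+\dots+k_r=r}\frac{(\eta(x)-\eta(\kappa))^{k_0}}{k_0!}\prod_{i=1}^r\frac{\mathrm{B}_{k_i}\,\eta(\fv_{n_i})^{k_i-1}}{k_i!}\Big).
$$
Here all $k_i\geq0$, and the Bernoulli numbers are given by $s/(e^s-1)=\sum_k\mathrm{B}_ks^k/k!$. Thus $\Psi_\cJ$ is a polynomial of degree at most $r$ in the node coordinates of $x$, and $\Psi_{\dK}=1$.

\subsection{Formulas for the Seiberg--Witten invariants}

\begin{thm}\label{thm:sw}
For every $h\in H$,
$$
\sw_h^{norm}(M)=\Phi(F_h)+\frac1{24}\Big(\sum_{v\in\cV}b_v-\sum_{u\in\cE}\frac{\widetilde\omega_u}{\alpha_u}\Big)-\frac{(K+2r_h)^2}8.
$$
Moreover, if $A_h(x)$ denotes the coefficient of $\bt_\cN^x$ in the numerator of (\ref{eq:single}), then
$$
\Phi(F_h)=\sum_{\cJ\subseteq\dK}(-1)^{|\cJ|}\sum_{x\in\Box_\cJ}\varepsilon_\cJ(x)\Psi_\cJ(x)=\sum_xA_h(x)\Psi_\emptyset(x).
$$
\end{thm}

\begin{proof}
The function of $\eta$ in the definition of $\Psi_\cJ$ is the constant term of
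$$
e^{-s(\eta(x)-\eta(\kappa))}\prod_i\big(1-e^{-s\eta(\fv_{n_i})}\big)^{-1}.
$$
So the second statement follows from (\ref{eq:holes}) and (\ref{eq:single}). For the first, we apply $\Phi$ to the terms of (\ref{eq:fourier}) one at a time.

\emph{Nontrivial characters.} Here the constant term of $e^{s\eta(\kappa)}f_\chi(\eta;s)$ is $f_\chi(\eta;0)$. We claim that $\Phi$ maps this function to $\tau_\chi$. The order of $f_\chi$ at $s=0$ does not depend on $\eta$. If it is positive, then both sides vanish.

Suppose that the order is zero. By Lemma \ref{lem:char}, exactly two edges leave each component $C$ of $\{v\,|\,\chi([E_v^*])=1\}$, and both start at $v_C$. So $C$ consists of $v_C$ and $\delta_{v_C}-2$ entire branches at $v_C$. Let $\mathcal{P}$ be the set of all these branches, for all $C$. They are pairwise disjoint, and $f_\chi(\eta;0)$ is a constant multiple of $\prod_{B\in\mathcal{P}}Y_B(\eta)$. Evaluating at a weight $\eta_u$ with $\chi([E_u^*])\neq1$ and using Lemma \ref{lem:det}(b), we get
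$$
f_\chi(\eta;0)=\tau_\chi\prod_{B\in\mathcal{P}}Y_B(\eta).
$$
Let $S$ be the subtree of $\Gamma^{orb}$ formed by the nodes lying in no $B\in\mathcal{P}$. It is nonempty, since each $B\in\mathcal{P}$ is a branch at a node of $S$. At the weights belonging to $S$ all $Y_B$ equal $1$.

Let $nn'$ be another edge, with $n$ nearer to $S$. Then $n'$ lies in some $B\in\mathcal{P}$, and $n$ either lies in $B$ or is the node to which $B$ is attached. Let $\eta$ be supported on $\{n,n'\}$. Then $Y_{B'}(\eta)=1$ for $B'\neq B$. By Lemma \ref{lem:det}(b), each $y_u$ with $\delta_u\neq2$ is a fixed multiple of $y_n$ or of $y_{n'}$, according to the side of the edge on which $u$ lies. The monomial $Y_B$ has degree $0$, and by (\ref{eq:euler}) its exponents on the side of $n'$ add up to $-1$. So $Y_B$ is a constant multiple of $y_n/y_{n'}$. Thus $f_\chi(\,\cdot\,;0)$ is centred on $S$ with value $\tau_\chi$, and Lemma \ref{lem:Phi} proves the claim.

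\emph{The trivial character.} We have
$$
e^{s\eta(\kappa)}f_1(\eta;s)=\prod_v\Big(2\sinh\frac{sy_v}2\Big)^{\delta_v-2}
=\frac1{s^2}\prod_vy_v^{\delta_v-2}\cdot\Big(1+\frac{s^2}{24}\sum_u(\delta_u-2)y_u^2+O(s^4)\Big).
$$
So its contribution to $F_h$ is $\frac1{24}\sum_{u\in\cN\cup\cE}(\delta_u-2)G_u$, where $G_u=|H|^{-1}y_u^2\prod_vy_v^{\delta_v-2}$. By Lemma \ref{lem:det}(c), $G_u=g_{nn'}y_u^2/(y_ny_{n'})$ at the weights of an edge $nn'$.

Put $\bar u=u$ if $u$ is a node, and let $\bar u$ be the node carrying the leg of $u$ if $u$ is an end. By Lemma \ref{lem:det}(b), $G_u$ is centred on $\{\bar u\}$ with value $g_{u\bar u}^2/g_{\bar u\bar u}$. For a node this value is $g_{uu}$. For an end, (\ref{eq:branch}) gives $g_{u\bar u}=g_{\bar u\bar u}/\alpha_u$ and $g_{uu}=(\widetilde\omega_u+g_{u\bar u})/\alpha_u$, so the value is $g_{uu}-\widetilde\omega_u/\alpha_u$.

Adding the contributions, we obtain
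$$
\Phi(F_h)=\frac1{|H|}\sum_{\chi\neq1}\chi(h)^{-1}\tau_\chi+\frac1{24}\sum_{v\in\cV}(\delta_v-2)g_{vv}+\frac1{24}\sum_{u\in\cE}\frac{\widetilde\omega_u}{\alpha_u}.
$$
Comparison with (\ref{eq:known}) finishes the proof.
\end{proof}

In the situation of Remark \ref{rk:comp}(c), the last sum in the theorem runs over an Ap\'ery set, as in Selmer's formula.

\subsection{Example with nontrivial $H$}
We test the formula on the example of \cite[Section 6.5]{LSz}. There $\cK$ is a path with Euler numbers $-1,-9,-1,-12,-1$. The nodes $n_1$ and $n_3$ carry legs $(2,1),(3,1)$, and the middle node $n_2$ carries a leg $(3,1)$. The class $h$ is that of the sum of the dual cycles of the $(-3)$-vertices at $n_1$ and $n_3$. In the node coordinates,
$$
(g_{n_in_j})=\begin{pmatrix}42&12&12\\12&6&6\\12&6&18\end{pmatrix},\qquad
Z_h(\bt_\cN)=\frac{\bt_\cN^{(4,2,2)}+\bt_\cN^{(18,6,10)}+\bt_\cN^{(44,16,24)}}{(1-\bt_\cN^{(21,6,6)})(1-\bt_\cN^{(6,3,9)})},
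$$
and $2\kappa=(17,7,9)$. Therefore
\begin{align*}
\Phi(F_h)&=7F_h(\eta_{n_1})+4F_h(\eta_{n_2})+3F_h(\eta_{n_3})-9F_h(\eta_{n_1n_2})-4F_h(\eta_{n_2n_3})\\
&=7\cdot\tfrac{2819}{1008}+4\cdot\tfrac{371}{144}+3\cdot\tfrac{875}{432}-9\cdot\tfrac{97}{36}-4\cdot\tfrac{25}{12}=\tfrac{27}8.
\end{align*}
Further, $\sum b_v=-37$, $\sum\widetilde\omega_u/\alpha_u=2$ and $(K+2r_h)^2=-18$. So $\sw_h^{norm}(M)=\frac{27}8-\frac{13}8+\frac{18}8=4$, which is the value found in \cite{LSz} by division.

\section{Recovering the graph from the monoid}\label{s:rec}

\subsection{Exchanges of legs}
In this section $\cI=\cN$, $|\cN|\geq2$, $h=0$ and $a=0$. We assume that $\Gamma$ is minimal, that is, $b_v\leq-2$ for all $v\notin\cN$. A leg is then determined by its coprime pair $(\alpha,\omega)$, where $0<\omega<\alpha$. In the same way, the chain between neighbouring nodes $n,n'$ is determined by a pair $(\alpha_{nn'},\omega_{nn'})$, read from $n$. The empty chain has the pair $(1,0)$.

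The equations $\oN_v=0$ along this chain give the value $(\omega_{nn'}x_n+x_{n'})/\alpha_{nn'}$ at the vertex next to $n$. The further values are integral combinations of this one and $x_n$. So, as in \cite{LSz}, the points of $\Z^\cK$ satisfying these equations for all chains are identified with
$$
\Lambda=\{x\in\Z^\cN\,|\,\omega_{nn'}x_n+x_{n'}\equiv0\ (\mathrm{mod}\ \alpha_{nn'})\text{ for all edges }nn'\}.
$$
On $\Lambda$ we have
\begin{equation}\label{eq:orb}
\oN_n(x)=-e_nx_n-\sum_{n'}\frac{x_{n'}}{\alpha_{nn'}},\qquad e_n=b_n+\sum_{u\in\cE_n}\frac{\omega_u}{\alpha_u}+\sum_{n'}\frac{\omega_{nn'}}{\alpha_{nn'}},
\end{equation}
where $n'$ runs over the neighbours of $n$ in $\Gamma^{orb}$.

Two legs at the same node are \emph{complementary} if their invariants are $(\alpha,\omega)$ and $(\alpha,\alpha-\omega)$. An \emph{exchange} replaces them by another complementary pair with the same $\alpha$. For instance, $(5,1),(5,4)$ may be exchanged for $(5,2),(5,3)$.

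We need a theorem of Okada \cite{Ok}: for $\alpha>2$ the numbers $\cot(\pi j/\alpha)$, where $0<j<\alpha/2$ and $\gcd(j,\alpha)=1$, are linearly independent over $\Q$. The resulting lemma is close in spirit to the terminal lemma of \cite{MS}.

\begin{lemma}\label{lem:legs}
Two finite families of legs have the same function $\phi(k)=\sum_u\{-\omega_uk/\alpha_u\}$ if and only if they are related by exchanges.
\end{lemma}

\begin{proof}
A complementary pair contributes $0$ if $\alpha\mid k$, and $1$ otherwise. So exchanges preserve $\phi$.

Conversely, let $\alpha$ be the largest determinant occurring in either family. The mean value of $k\mapsto e^{2\pi ik/\alpha}\{-\omega_uk/\alpha_u\}$ is $0$ if $\alpha_u<\alpha$. If $\alpha_u=\alpha$, then $\omega_u\widetilde\omega_u\equiv1\pmod\alpha$, and the mean value is
$$
\frac1{\alpha^2}\sum_{j=0}^{\alpha-1}j\,e^{-2\pi i\widetilde\omega_uj/\alpha}=\frac1{2\alpha}\Big(-1+i\cot\frac{\pi\widetilde\omega_u}\alpha\Big).
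$$
The real parts show that both families have the same number of legs of determinant $\alpha$. By Okada's theorem, the imaginary parts show that for each $\omega$ the number of legs $(\alpha,\omega)$ minus the number of legs $(\alpha,\alpha-\omega)$ is the same in both. So the legs of determinant $\alpha$ agree up to exchanges. Remove them and continue by induction.
\end{proof}

\subsection{The reconstruction}

\begin{thm}\label{thm:rec}
Let $\Gamma$ and $\Gamma'$ be minimal graphs as above, with nodes labelled by the same set $\cN$, where $|\cN|\geq2$. The following are equivalent.
\begin{enumerate}[(i)]
\item They have the same series $Z_0(\bt_\cN)$.
\item They have the same monoid $\cM_0\subset\Z^\cN$.
\item $\Gamma'$ is obtained from $\Gamma$ by exchanges.
\end{enumerate}
In particular, a minimal graph with at least two nodes and without complementary legs is determined by $Z_0(\bt_\cN)$, and also by $\cM_0$.
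\end{thm}

\begin{proof}
An exchange alters neither $\cK$, nor the forms $\oN_v$, nor the functions $\phi_v$. So (iii) implies (i) and (ii). For the converse we first recover the forms $\oN_n$, $n\in\cN$, from either object.

Suppose that $Z_0(\bt_\cN)$ is given. Let $\eta=\sigma\eta_n+\sigma'\eta_{n'}$, where $n,n'$ are any two distinct nodes. By (\ref{eq:fourier}) and Lemma \ref{lem:det}(c),
$$
\Big(\lim_{s\to0}s^2Z_0(\eta;s)\Big)^{-1}=\frac{y_ny_{n'}}{g_{nn'}}
=g_{nn}\sigma^2+\Big(g_{nn'}+\frac{g_{nn}g_{n'n'}}{g_{nn'}}\Big)\sigma\sigma'+g_{n'n'}\sigma'^2.
$$
Since $0<g_{nn'}<\sqrt{g_{nn}g_{n'n'}}$, this determines the matrix $(g_{nn'})_{n,n'\in\cN}$. Its inverse is the matrix of the forms $\oN_n$.

Suppose that $\cM_0$ is given. It contains the vectors $|H|\pi_\cN(E_n^*)$, and adding a large multiple of their sum moves any point of $\Lambda$ into $\cM_0$. So $\cM_0$ generates the group $\Lambda$ and spans the cone where all $\oN_n\geq0$. The facets of this cone give the forms $\oN_n$ up to positive factors. The form $\oN_n$ is recognized by its only positive coefficient, which is that of $x_n$. The negative coefficients give the tree $\Gamma^{orb}$. Each congruence defining $\Lambda$ can be solved for either of its two variables, and $\Gamma^{orb}$ is a tree. Hence the projection of $\Lambda$ to the two coordinates of an edge $nn'$ has index $\alpha_{nn'}$ in $\Z^2$. By (\ref{eq:orb}) this fixes the positive factors.

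In both cases we now know $\Gamma^{orb}$ and all $e_n$ and $\alpha_{nn'}$. Let $Y$ be the support of $Z_0(\bt_\cN)$ in case (i), and let $Y=\cM_0$ in case (ii). Note that the support is contained in $\cM_0$. Let $P$ be a common multiple of the determinants of all legs and chains of both graphs.

We claim that for every node $m$ and every $k\in\Z$ there is an $x\in Y$ with $x_m\equiv k\pmod P$ and $N_m(x)=0$. Put $x_m=k$ and move through $\cK$ away from $m$. The vertex $m$, and every vertex $v\notin\dK$, has a neighbour farther from $m$. By (\ref{eq:Nbar}) we can choose integer coordinates at these neighbours so that $N_v(x)=0$ for $v=m$ and for all $v\notin\dK$. Then add large multiples of $P\fu_n(0)$ for all $n\in\dK\setminus m$. By (\ref{eq:inv}), the resulting point has $c_v=1$ for all $v\in\cK$. So it lies in the support, and the claim is proved.

Taking $k=1$, we recover $\omega_{mn'}\equiv-x_{n'}\pmod{\alpha_{mn'}}$, and hence all chains. Since $N_m\geq0$ on $Y$, the claim also gives
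$$
\phi_m(k)=\min\{\oN_m(x)\,|\,x\in Y,\ x_m\equiv k\ (\mathrm{mod}\ P)\}.
$$
By Lemma \ref{lem:legs}, the legs at each node are determined up to exchanges. Exchanges preserve $\sum_u\omega_u/\alpha_u$, so (\ref{eq:orb}) determines the Euler numbers $b_n$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLN} Zs. Baja, T. L\'aszl\'o and A. N\'emethi, \emph{Delta invariant of $\Q$-Cartier curve germs and the genus of representable numerical semigroups}, arXiv:2511.03406.

\bibitem{BN} G. Braun and A. N\'emethi, \emph{Surgery formula for Seiberg--Witten invariants of negative definite plumbed 3-manifolds}, J. Reine Angew. Math. 638 (2010), 189--208; arXiv:0704.3145.

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton Univ. Press, 1985.

\bibitem{LNNsurg} T. L\'aszl\'o, J. Nagy and A. N\'emethi, \emph{Surgery formulae for the Seiberg--Witten invariant of plumbed 3-manifolds}, arXiv:1702.06692.

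\bibitem{LNNdual} T. L\'aszl\'o, J. Nagy and A. N\'emethi, \emph{Combinatorial duality for Poincar\'e series, polytopes and invariants of plumbed 3-manifolds}, arXiv:1805.03457.

\bibitem{LN} T. L\'aszl\'o and A. N\'emethi, \emph{Ehrhart theory of polytopes and Seiberg--Witten invariants of plumbed 3-manifolds}, Geom. Topol. 18 (2014), 717--778.

\bibitem{LNflat} T. L\'aszl\'o and A. N\'emethi, \emph{On the geometry of strongly flat semigroups and their generalizations}, arXiv:1809.06328.

\bibitem{LSz} T. L\'aszl\'o and Zs. Szil\'agyi, \emph{Non-normal affine monoids, modules and Poincar\'e series of plumbed 3-manifolds}, arXiv:1612.07537.

\bibitem{LSzdiv} T. L\'aszl\'o and Zs. Szil\'agyi, \emph{N\'emethi's division algorithm for zeta-functions of plumbed 3-manifolds}, arXiv:1708.01093.

\bibitem{LSzP} T. L\'aszl\'o and Zs. Szil\'agyi, \emph{On Poincar\'e series associated with links of normal surface singularities}, Trans. Amer. Math. Soc. 372 (2019), 6403--6436.

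\bibitem{MS} D. R. Morrison and G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984), 15--20.

\bibitem{NJEMS} A. N\'emethi, \emph{The Seiberg--Witten invariants of negative definite plumbed 3-manifolds}, J. Eur. Math. Soc. 13 (2011), 959--974.

\bibitem{NN1} A. N\'emethi and L. I. Nicolaescu, \emph{Seiberg--Witten invariants and surface singularities}, Geom. Topol. 6 (2002), 269--328.

\bibitem{NN2} A. N\'emethi and L. I. Nicolaescu, \emph{Seiberg--Witten invariants and surface singularities II (singularities with good $\CC^*$-action)}, arXiv:math/0201120.

\bibitem{Neu} W. D. Neumann, \emph{Abelian covers of quasihomogeneous surface singularities}, Proc. Sympos. Pure Math. 40, Part 2, Amer. Math. Soc., 1983.

\bibitem{Nic} L. I. Nicolaescu, \emph{Seiberg--Witten invariants of rational homology 3-spheres}, Commun. Contemp. Math. 6 (2004), 833--866.

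\bibitem{Ok} T. Okada, \emph{On a theorem of S. Chowla}, Hokkaido Math. J. 6 (1977), 66--68.

\bibitem{Sel} E. S. Selmer, \emph{On the linear Diophantine problem of Frobenius}, J. Reine Angew. Math. 293/294 (1977), 1--17.

\end{thebibliography}

\end{document}
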